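# On/Off Power Allocation and Worst-Case Rate Gains in Interference Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simplest form of power control switches each transmitter either off or to full power. It maximizes the sum rate of two interfering links, such as the two directions of a full-duplex channel, but can be suboptimal for three or more. The largest factor by which continuous power control can beat it on $K$ links was known to lie between $\lfloor\sqrt K\rfloor$ and $2.5\sqrt K$ in the high-SNR limit. We show that *this factor equals $\sqrt{2K}-5/6+O(K^{-1/2})$, both in that limit and over all finite SNRs*. A rounding algorithm that examines only $K+1$ on/off patterns achieves this guarantee. We then consider identical radios in $\mathbb R^d$ with path loss exponent $\alpha>d$, and show that *the worst-case gain is of order $K^{d/(\alpha+d)}$*, up to a factor smaller than $\sqrt{\log K}$.

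## I. Introduction

Choosing transmission powers to maximize the sum rate of interfering links is a basic nonconvex problem in wireless networking. A common simplification is *binary power control*, in which every link is either silent or at its power limit.

For two links, this simplification is free. Marašević, Zhou, Krishnaswamy, Zhong, and Zussman [1, Lemma V.1] prove this for a full-duplex channel by exponentiating the sum rate. The resulting function is simple enough in each power to show that the optimum is either full power on both links or time-division duplex (TDD), with one link transmitting alone. For more links, simulations indicate a small loss on typical networks [2]. In the worst case, however, the loss grows with the network size [3].

*How large can this loss be?* Chan, Pezeshkpour, Geng, and Jafar [3] found its order of growth in the high-SNR limit, with a factor of about $2.5$ between their bounds. We determine it up to an additive error that tends to zero, without any assumption on the SNR.

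### A. Summary of Contributions

Let $G_K$ be the supremum, over all $K$-link networks, of the ratio of the optimal sum rate to the best binary sum rate. Let $\mu_K\le G_K$ be its high-SNR counterpart.

**General Networks.** We prove that

$$G_K=\sqrt{2K}-\tfrac56+O(K^{-1/2}),\qquad \mu_K=\sqrt{2K}-\tfrac56+O(K^{-1/2}).$$

We also give explicit bounds that differ by less than $2$ for every $K$. We exponentiate the rates and compare them with the TDD rate. This converts power control at any SNR into a problem about intervals on a line, which we solve using a renewal equation.

**Path Loss Networks.** Suppose that all links have the same power limit and noise level, and that gains decay with Euclidean distance. We prove that the worst-case gain is $O(K^{d/(\alpha+d)})$ and $\Omega((K/\log K)^{d/(\alpha+d)})$. Thus, geometry lowers the exponent, but the gain remains polynomial.

### B. Organization of the Paper

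Section II discusses earlier results, and Section III explains what changes beyond two links. Section IV defines the model. Sections V and VI treat general networks and path loss networks. Section VII compares the bounds numerically, and Section VIII lists the remaining questions. Three technical proofs appear in the Appendix.

## II. Related Work

Sum rate maximization is NP-hard in general [4]. Binary power control is optimal for two links, as shown in [2] and, for full-duplex links, in [1]. It is also optimal in symmetric networks [5] and on the single-cell uplink [6].

The closest work is [3], which proves

$$\lfloor\sqrt K\rfloor\le\mu_K\le2.5\sqrt K$$

and finds $\mu_2,\dots,\mu_6=1,\ 3/2,\ 2,\ 9/4,\ 41/16$. We share with [3] the approach of ordering links by power and combining inequalities from several on/off patterns. The extremal networks there consist of tiers with different power levels. In ours, the levels are staggered so that they overlap. We improve both bounds of [3], and *our upper bound holds at finite SNR*.

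In geometric networks, uniform power and power control have been compared for links with a fixed SINR threshold [7], [8]. That objective gives no credit for a very high SINR, whereas such credit is essential here. We are not aware of an earlier determination of the worst-case exponent for the Shannon sum rate.

Section VI borrows several standard tools: pairwise separation of feasible links [9], greedy selection by length or effective length [10], [11], square-root power assignment [12], and randomly shifted grids [13]. The renewal estimate in Section V is classical [14]. We prove all the versions that we need.

## III. Challenges Beyond Two Links

With two links, the exponentiated sum rate is either increasing or convex in each power [1]. Each power can therefore be moved to an endpoint without loss. With three links, one transmitter harms two receivers, and this dichotomy fails.

Two simple facts hold for any number of links. First, for fixed interference, the exponentiated rate of a link is affine in its power. Second, the TDD rate limits how far a link can be backed off and still carry traffic.

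We combine them by measuring back-off in terms of the rate of the strongest link, instead of in decibels. On this scale, every link loses rate at speed at most one, and the whole scale is no longer than the TDD rate. Both statements are exact at every SNR.

## IV. Model

### A. Sum Rate

There are $K$ links. Link $i$ has power limit $\overline P_i>0$ and noise level $N_i>0$. The gain from transmitter $j$ to receiver $i$ is $h_{ij}\ge0$, with $h_{ii}>0$. Residual self-interference at a full-duplex station is one such cross gain. Interference is treated as noise, so the SINRs and the sum rate are

$$\gamma_i(P)=\frac{h_{ii}P_i}{N_i+\sum_{j\ne i}h_{ij}P_j},\qquad r(P)=\sum_{i=1}^K\ln(1+\gamma_i(P)).$$

We compare three rates.

| Symbol | Meaning |
|---|---|
| $r^*$ | Maximum of $r(P)$ over $0\le P_i\le\overline P_i$ |
| $r^b$ | Maximum of $r(P)$ over $P_i\in\{0,\overline P_i\}$ |
| $r_{\rm TDD}$ | $\max_i\ln(1+h_{ii}\overline P_i/N_i)$ |

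Clearly, $r_{\rm TDD}\le r^b\le r^*$. We write $x^+=\max\{x,0\}$.

### B. Rate Gains

**Definition IV.1.** $G_K$ is the supremum of $r^*/r^b$ over all $K$-link networks.

For the high-SNR gain, take $N_i=\overline P_i=1$ and $h_{ij}=\zeta^{a_{ij}}$, where $a_{ij}\ge0$ and some $a_{ii}>0$. As $\zeta\to\infty$, the quantities $r^*/\ln\zeta$ and $r^b/\ln\zeta$ converge to the sum generalized degrees of freedom of the two schemes. The supremum of the ratio of these limits is $\mu_K$.

In particular, $\mu_K\le G_K$. Adding a link whose direct and cross exponents are all zero shows that $\mu_K$ is nondecreasing.

**Definition IV.2.** A *path loss network* has transmitters $X_i\in\mathbb R^d$, receivers $X_i'\in\mathbb R^d$ distinct from all transmitters, and gains $h_{ij}=|X_j-X_i'|^{-\alpha}$. All links have the same power limit and the same noise level. The supremum of $r^*/r^b$ over these networks is $G_K(d,\alpha)$.

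## V. General Networks

### A. Power Allocation

Algorithm 1 converts any power vector into a binary one.

> **Algorithm 1: BinaryRounding($P$)**
> 1. Set $p_i=P_i/\overline P_i$, and relabel the links so that $p_1\ge\dots\ge p_K$.
> 2. For each $k$, evaluate the pattern with links $1,\dots,k$ at full power and the others off.
> 3. Evaluate the best single link at full power.
> 4. Return the best of these $K+1$ patterns.

Let $R$ be the sum rate of the returned pattern, so that $r_{\rm TDD}\le R\le r^b$. For intervals $[s_k,f_k]$ with $s_1\le\dots\le s_K$, define the *loads*

$$L_k=\sum_{i\le k}(f_i-s_k)^+ .$$

**Lemma V.1.** *For every feasible $P$, there are intervals $[s_k,f_k]\subseteq[0,r_{\rm TDD}]$, with $s_1\le\dots\le s_K$, such that*

$$r(P)=\sum_{k=1}^K(f_k-s_k),\qquad L_k\le R\quad\text{for all }k.$$

*Proof.* Define

$$\Gamma_i=\frac{h_{ii}\overline P_i}{N_i+\sum_{j\ne i}h_{ij}P_j},\qquad \Gamma=\max_i\Gamma_i,$$

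and let $v_i(p)=\ln(1+\Gamma_ip)$ and $v(p)=\ln(1+\Gamma p)$. The rate of link $i$ under $P$ is $v_i(p_i)$, and $v(1)\le r_{\rm TDD}$. Exponentiating gives the affine relation

$$e^{v_i}=1-\frac{\Gamma_i}{\Gamma}+\frac{\Gamma_i}{\Gamma}e^{v}.$$

Hence $0\le dv_i/dv\le1$ and $0\le v_i\le v$.

Set $s_i=r_{\rm TDD}-v(p_i)$ and $f_i=s_i+v_i(p_i)$. These intervals have the required order, location, and total length.

If $p_k=0$, then $L_k=0$. Otherwise, turn on links $1,\dots,k$ at full power. Each of their powers increases by a factor of at most $1/p_k$, so the same is true of the interference plus noise at each receiver. Link $i\le k$ therefore has SINR at least $\Gamma_ip_k$. By the slope bound, its rate is at least

$$v_i(p_k)\ge\big(v_i(p_i)-v(p_i)+v(p_k)\big)^+=(f_i-s_k)^+.$$

Summing over $i\le k$ gives $L_k\le R$. ∎

For these intervals, let $n(t)=\#\{i:s_i\le t\}$ and $a(t)=\#\{i:f_i\le t\}$. Then $0\le a(t)\le n(t)\le K$, and

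$$r(P)=\int_0^{r_{\rm TDD}}(n(t)-a(t))\,dt.\tag{1}$$

**Lemma V.2.** *For all $y_1,\dots,y_K\ge0$,*

$$\int_0^{r_{\rm TDD}}\sum_{k=a(t)+1}^{n(t)}(k-a(t))\,y_k\,dt\le R\sum_{k=1}^Ky_k .$$

*Proof.* We have $L_k=\int_{s_k}^{r_{\rm TDD}}\#\{i\le k:f_i>t\}\,dt$. The integrand is at least $(k-a(t))^+$, and $t\ge s_k$ is equivalent to $k\le n(t)$. Multiply by $y_k$, sum over $k$, and use $L_k\le R$. ∎

The next lemma goes in the opposite direction, from intervals to networks.

**Lemma V.3.** *Let $[s_k,f_k]\subseteq[0,1]$, $k=1,\dots,K$, have positive total length, with both endpoint sequences nondecreasing. Suppose that $B\ge1$ satisfies*

$$L_k+(s_k-s_j)-\sum_{j<i<k}(f_i-s_k)\le B\tag{2}$$

*whenever $j<k$ and $f_j>s_k$. Then $\mu_K\ge\sum_k(f_k-s_k)/B$.*

*Proof.* Take $h_{ii}=\zeta^{f_i}$, and $h_{ij}=\zeta^{s_j}$ for $j\ne i$. The powers $P_j=\zeta^{-s_j}$ give $\gamma_i=\zeta^{f_i-s_i}/K$. Thus, $\lim r^*/\ln\zeta\ge\sum_k(f_k-s_k)$.

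A single active link has limiting normalized rate at most $1$. A pattern whose two largest active indices are $j<k$ has limiting normalized sum rate at most

$$f_k-s_j+\sum_{i\le j}(f_i-s_k)^+.$$

If $f_j\le s_k$, this is at most $1$. Otherwise, it equals the left side of (2). ∎

### B. Bounds for Every Network Size

**Theorem V.4.** *For every network and every feasible $P$,*

$$r(P)\big(r(P)+r_{\rm TDD}\big)\le2K\,r_{\rm TDD}\,R.\tag{3}$$

*Moreover, for every $K\ge2$,*

$$\left\lfloor\frac{\sqrt{8K+9}-3}{2}\right\rfloor\le\mu_K\le G_K\le\frac{\sqrt{8K+1}-1}{2}.$$

*Proof.* Apply Lemma V.2 with all $y_k=1$. By (1) and the Cauchy–Schwarz inequality,

$$2KR\ge\int_0^{r_{\rm TDD}}\big((n-a)^2+(n-a)\big)\,dt\ge\frac{r(P)^2}{r_{\rm TDD}}+r(P).$$

This is (3). Since $r_{\rm TDD}\le R$, the ratio $g=r(P)/R$ satisfies $g^2+g\le2K$. Taking $P$ optimal gives the upper bound on $G_K$.

For the lower bound, it suffices by monotonicity to prove $\mu_K\ge m$ for $K=m(m+3)/2$. Put $T=m(m+1)/2+1$, so that $K=T+m-1$, and take

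$$s_k=\frac{(k-m)^+}{T},\qquad f_k=\frac{\min\{k,T\}}{T}.$$

Almost every point of $[0,1]$ lies in exactly $m$ intervals, so their total length is $m$. Also,

$$L_k\le\frac{1+\dots+m}{T}=1-\frac1T.$$

In (2), we have $s_k-s_j\le(k-j)/T$, and each of the $k-j-1$ subtracted terms is at least $1/T$. Lemma V.3 therefore applies with $B=1$. ∎

Inequality (3) also implies $r^*/r^b\le\sqrt{2K\,r_{\rm TDD}/r^b}$. Thus, the worst case can be approached only when a single link carries nearly as much as the best on/off pattern.

### C. The Sharp Rate Gain

The remaining additive gap comes from the links with the highest and lowest powers. To close it, we use the renewal function of the uniform distribution on $[0,1]$. It is defined by $U(z)=0$ for $z<0$ and

$$U(z)=1+\int_{z-1}^zU(x)\,dx\qquad(z\ge0).\tag{4}$$

On $[0,\infty)$, it is continuous and has right derivative $u(z)=U(z)-U(z-1)$. The next two lemmas are proved in the Appendix.

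**Lemma V.5.** *Let $q=15/16$. For $z\ge0$,*

$$1\le u(z)\le3,\qquad u(z)=2+O(q^z),\qquad U(z)=2z+\tfrac23+O(q^z).$$

**Lemma V.6.** *For large $K$, there are intervals satisfying the hypotheses of Lemma V.3 with $B=1+O(1/K)$ and total length $\sqrt{2K}-5/6+O(K^{-1/2})$.*

**Theorem V.7.** *Both $G_K$ and $\mu_K$ equal $\sqrt{2K}-5/6+O(K^{-1/2})$. Algorithm 1 loses at most this factor on every input.*

*Proof.* Lemmas V.3 and V.6 give the lower bound on $\mu_K$. It remains to bound $r(P)/R$ from above.

Let $c=\sqrt{K/2}$ and $\xi(z)=cU(z)$. We first show that, for real $0\le a\le b$,

$$\int_0^\infty(\xi(z)-a)^+\,\mathbf 1\{\xi(z)\le b\}\,dz\ge b-a-c.\tag{5}$$

This is immediate if $b\le c$. Otherwise, write $b=\xi(Z)$ with $Z>0$. By (4), $\int_{Z-1}^Z(\xi(z)-a)\,dz=b-a-c$. The integrand is at most $(\xi(z)-a)^+$, which vanishes for $z<0$. This proves (5).

Choose the weights

$$y_k=\int_0^\infty\big(1-|\xi(z)-k|\big)^+\,dz.$$

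Fix integers $0\le a\le n\le K$, and compare the following two functions of $\xi$:

$$\int_n^{n+1}(\xi-a)^+\,\mathbf 1\{\xi\le b\}\,db,\qquad\sum_{k=a+1}^n(k-a)\big(1-|\xi-k|\big)^+.$$

They agree outside $[n,n+1]$. On that interval, the first exceeds the second by $(\xi-n)(n+1-\xi)$. Since $\xi'(z)\ge c$, this difference integrates over $z$ to at most $1/(6c)$. Averaging (5) over $b\in[n,n+1]$ therefore gives

$$n-a\le\sigma+\sum_{k=a+1}^n(k-a)y_k,\qquad \sigma=c-\frac12+\frac1{6c}>0.$$

By (1) and Lemma V.2,

$$r(P)\le\sigma\,r_{\rm TDD}+R\sum_ky_k\le\Big(\sigma+\sum_ky_k\Big)R.$$

The functions $(1-|\xi-k|)^+$, $1\le k\le K$, sum to at most $1$ and vanish for $\xi\ge K+1$. Hence, by Lemma V.5,

$$\sum_ky_k\le U^{-1}\!\left(\frac{K+1}{c}\right)=c-\frac13+O(1/c).$$

It follows that $r(P)/R\le2c-5/6+O(1/c)$. ∎

## VI. Path Loss Networks

In this section, $d\ge1$ and $\alpha>d$ are fixed. The notation $A\lesssim B$ means $A\le CB$ for a constant $C$ depending only on $d$ and $\alpha$. By rescaling space, we assume that $\overline P_i=N_i=1$.

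**Theorem VI.1.** *For $K\ge2$,*

$$\left(\frac K{\ln K}\right)^{d/(\alpha+d)}\lesssim G_K(d,\alpha)\lesssim K^{d/(\alpha+d)}.$$

### A. Networks with a Large Gain

We nest many copies of a grid. Under binary power control, transmitters in the inner copies collectively overwhelm the receivers in the outer copies.

*Proof of the lower bound.* Let $n=\lfloor(K/\ln K)^{1/(\alpha+d)}\rfloor$ and $H=\lfloor K/n^d\rfloor$. For each tier $k=1,\dots,H$ and each

$$x\in\{1,\ 1+1/n,\ \dots,\ 2-1/n\}^d,$$

place a transmitter at $4^{-k}x$. Place its receiver at distance $4^{-k}/(2n)$ in the positive first coordinate direction. Complete the network to $K$ links by adding very long links whose stand-alone rates sum to at most $1$.

Give tier $k$ power $2^{-\alpha k}$, and turn the added links off. A receiver in tier $k$ has signal power $2^{\alpha k}(2n)^\alpha\ge1$. Since $\alpha>d$, the interference from its own tier is $\lesssim2^{\alpha k}n^\alpha$. Every transmitter in tier $j\ne k$ is at distance at least $4^{-\min\{j,k\}}/2$, so that tier contributes

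$$\lesssim n^d\,2^{\alpha k}\,2^{-\alpha|j-k|}.$$

All active links therefore have SINR bounded below by a constant, and $r^*\gtrsim Hn^d$.

Now take any binary pattern, and list its active grid links from the innermost tier outward. The first has rate $\lesssim H+\ln n$. Suppose that the $\ell$th link, $\ell\ge2$, is in tier $k$. At least $\ell-1$ interferers are within distance $2\sqrt d\,4^{-k}$ of its receiver, so its SINR is at most $(4\sqrt d\,n)^\alpha/(\ell-1)$. Summing the rates gives

$$r^b\lesssim H+n^\alpha\ln K\lesssim H.$$

Hence $r^*/r^b\gtrsim n^d$. ∎

### B. Upper Bound on the Gain

Let $\beta=16^\alpha$. Let $r^h$ be the supremum of $r(P)$ over feasible power vectors in which every active link has SINR at least $\beta$. The zero vector is allowed.

**Lemma VI.2 (Low SINR).** $r^*\lesssim r^b+r^h$.

*Proof.* Take an optimal $P$. The links with $\gamma_i\ge\beta$ contribute at most $r^h$, since turning off the others only helps them.

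For each link with $0<\gamma_i<\beta$, put $\theta_i=\max\{P_i,\gamma_i/(2\beta)\}\le1$. Split these links into two groups according to which term attains the maximum, breaking ties arbitrarily.

Consider one group, with all other links off. Activate each of its links independently with probability $\theta_i$, at power $P_i/\theta_i\le1$. The mean interference plus noise at each receiver is at most its original value. By Markov's inequality, an activated link has SINR at least $\gamma_i/(2\theta_i)$ with probability at least $1/2$. Turn off the links that fail this test.

Since $\gamma_i/(2\theta_i)\le\beta$, concavity of the logarithm shows that the expected rate of link $i$ is at least

$$\frac{\theta_i}{2}\ln\Big(1+\frac{\gamma_i}{2\theta_i}\Big)\ge\frac{\ln(1+\beta)}{4\beta}\,\gamma_i .$$

For the group with $\theta_i=P_i$, every outcome is binary. For the other group, every surviving link has SINR at least $\beta$. Thus, the sum of $\gamma_i$ over both groups is $\lesssim r^b+r^h$. Finally, $\ln(1+\gamma_i)\le\gamma_i$. ∎

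**Lemma VI.3 (High SINR).** $r^h\lesssim K^{d/(\alpha+d)}\,r^b$.

The proof, given in the Appendix, greedily selects links that can operate together at full power. If this set is large, it already has a high sum rate. If it is small, it can block many other links only by doing so over many distance scales. In that case, some of its links are very short relative to their separation, and activating only those gives a high rate.

Lemmas VI.2 and VI.3 prove the upper bound in Theorem VI.1.

## VII. Numerical Comparison

The table evaluates the explicit bounds of Theorem V.4 and those of [3]. Upper bounds are rounded up.

| $K$ | Range for $\mu_K$ from [3] | Range for $\mu_K$ and $G_K$ from Theorem V.4 |
|---|---|---|
| 10 | 3 to 7.91 | 3 to 4 |
| 20 | 4 to 11.19 | 5 to 5.85 |
| 100 | 10 to 25 | 12 to 13.66 |
| 1000 | 31 to 79.06 | 43 to 44.23 |

For identical radios in the plane, Theorem VI.1 replaces the exponent $1/2$ by $2/5$ when $\alpha=3$, and by $1/3$ when $\alpha=4$. Our extremal networks have very large ranges of channel gains. They are therefore consistent with the small losses reported for typical networks in [2].

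## VIII. Conclusion and Future Work

We determined the worst-case gain of continuous over binary power control up to a vanishing additive error. To this precision, finite SNR is no worse than the high-SNR limit, and $K+1$ on/off patterns give the same guarantee as all $2^K$. We also found the exponent of the gain in path loss networks.

Two finer questions remain. We have not shown that $G_K=\mu_K$ for each fixed $K\ge3$. In addition, the bounds in Theorem VI.1 differ by a factor of order $(\ln K)^{d/(\alpha+d)}$.

## Appendix

### Proof of Lemma V.5

By (4), $u(z)=e^z$ on $[0,1)$, and $u(z)=\int_{z-1}^zu$ for $z\ge1$.

Suppose that $z\ge1$ and $A\le u\le B$ on $[z-1,z)$. The averaging equation and Grönwall's inequality give the same bounds on $[z,z+1)$. In particular, $1\le u\le e$ everywhere.

If $u(z)\ge(A+B)/2$, then for $0\le\theta\le1/4$,

$$u(z+\theta)-A\ge\int_{z-1+\theta}^z(u-A)\ge\frac{B-A}{4}.$$

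For $1/4\le\theta<1$, it follows that

$$u(z+\theta)-A\ge\int_z^{z+1/4}(u-A)\ge\frac{B-A}{16}.$$

The case $u(z)\le(A+B)/2$ is symmetric. Thus, the range of $u$ shrinks by a factor $q$ on each successive unit interval, and $u$ converges with error $O(q^z)$. For $z\ge1$, equation (4) reads $\int_0^1\theta\,u(z-1+\theta)\,d\theta=1$, so the limit is $2$.

Finally, let $J(z)=\int_{z-1}^z(x-z+1)U(x)\,dx$. Then $J(0)=0$, and $J'=1$ on $(0,\infty)$ by (4). Hence

$$z=J(z)=\int_0^1\theta\big(U(z)-2(1-\theta)\big)\,d\theta+O(q^z)=\frac{U(z)}2-\frac13+O(q^z).\qquad∎$$

### Proof of Lemma V.6

We construct a continuum of intervals and then discretize it.

Let $c=\sqrt{K/2}$, and choose $Z$ with $U(Z)=2c$, so that $Z=\Theta(\sqrt K)$. Put $z(\xi)=0$ for $0\le\xi\le c$, and $z(\xi)=U^{-1}(\xi/c)$ for $c<\xi\le K$. This map sends Lebesgue measure on $[0,K]$ to $c\,dU$ on $[0,Z]$, where $dU$ includes the unit atom at $0$. Define

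$$s(\xi)=1-\frac{U(Z-z(\xi))}{2c},\qquad f(\xi)=1-\frac{U(Z-z(\xi)-1)}{2c}.$$

Both functions are nondecreasing and take values in $[0,1]$. Moreover,

$$f(\xi)-s(\xi)=\frac{u(Z-z(\xi))}{2c}\in\Big[\frac1{2c},\frac3{2c}\Big].\tag{6}$$

The function $s$ is absolutely continuous and vanishes on $[0,c]$. Almost everywhere on $(c,K)$,

$$s'(\xi)=\frac{u(Z-z(\xi))}{K\,u(z(\xi))}\le\frac3K.\tag{7}$$

Set $s_k=s(k)$ and $f_k=\int_{k-1}^kf$. Both sequences are nondecreasing. By (6) and (7), for large $K$,

$$0<\frac1{2c}-\frac3K\le f_k-s_k\le\frac3{2c}.\tag{8}$$

**Loads.** Write $z=z(k)$. Jensen's inequality gives

$$L_k\le\int_0^k(f(\xi)-s(k))^+\,d\xi\le\frac12\int_{[0,z]}\big(U(Z-z)-U(Z-x-1)\big)^+\,dU(x).$$

The last integrand vanishes for $x\le z-1$. There are two cases.

- If $z\le Z/2$, the integrand is $(2+O(q^{Z/2}))(1-z+x)^+$. By (4),
$$\int_{[0,z]}(1-z+x)^+\,dU(x)=U(z)-\int_{z-1}^zU=1.$$
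- If $z>Z/2$, then $dU(x)=(2+O(q^{Z/2}))\,dx$ on $[z-1,z]$. By (4) at the point $Z-z$,
$$\int_{z-1}^z\big(U(Z-z)-U(Z-x-1)\big)\,dx=1.$$

In both cases, $L_k\le1+O(q^{Z/2})$.

**Condition (2).** Let $j<k$ and $f_j>s_k$. All subtracted terms in (2) are positive. If $k-j\le10$, then $s_k-s_j\le30/K$.

If $k-j>10$, then $s_k-s_j<f_j-s_j\le3/(2c)$. By (7) and (8), each of the nine indices $i=k-9,\dots,k-1$ satisfies

$$f_i-s_k\ge\frac1{2c}-\frac{30}K\ge\frac1{4c}$$

for large $K$. The subtracted sum therefore exceeds $s_k-s_j$. Thus, (2) holds with $B=1+O(1/K)$.

**Total length.** By (6),

$$\int_0^K(f-s)=\frac12\Big(u(Z)+\int_0^Zu(z)u(Z-z)\,dz\Big).$$

Lemma V.5 gives $u(z)u(Z-z)=2u(z)+2u(Z-z)-4+O(q^Z)$. Since $\int_0^Zu=U(Z)-1$,

$$\int_0^K(f-s)=2U(Z)-2Z-1+O(Zq^Z)=\sqrt{2K}-\frac13+O(Zq^Z).$$

It remains to account for the discretization. We have $\sum_kf_k=\int_0^Kf$ and

$$\sum_ks_k-\int_0^Ks=\int_0^K(\xi-\lfloor\xi\rfloor)\,s'(\xi)\,d\xi.$$

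Replacing $s'$ by $1/K$ makes the last integral exactly $1/2$. By (7) and Lemma V.5, the error is at most

$$\int_0^K\Big|s'-\frac1K\Big|=\frac cK\Big(1+\int_0^Z|u(Z-z)-u(z)|\,dz\Big)=O(K^{-1/2}).$$

The total length is therefore $\sqrt{2K}-\frac13-\frac12+O(K^{-1/2})$. ∎

### Proof of Lemma VI.3

Fix a nonzero feasible $P$ whose active links all have $\gamma_i\ge\beta$. For these links, put $w_i=\ln\gamma_i$ and $W=\sum_iw_i$. Then $r(P)\le2W$ and $r^b\ge\ln(1+\beta)>2$.

Let $F$ be the set of active links with $w_i\ge W/(2K)$, so that $\sum_{i\in F}w_i\ge W/2$. All link indices below belong to $F$. Define

$$l_i=|X_i-X_i'|,\qquad b_i=l_i\gamma_i^{1/(2\alpha)},\qquad\rho_i=l_i\gamma_i^{1/\alpha},\qquad\Delta_{ij}=|X_i-X_j|.$$

Since $\beta\le\gamma_i\le l_i^{-\alpha}$, we have $4l_i\le b_i\le\rho_i/4$ and $\rho_i\le1$.

**Step 1: Separation.** For $i\ne j$, we have $\gamma_i\gamma_j\le h_{ii}h_{jj}/(h_{ij}h_{ji})$. The triangle inequality then gives

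$$\rho_i\rho_j\le(\Delta_{ij}+l_i)(\Delta_{ij}+l_j).$$

This forces $\Delta_{ij}\ge\min\{\rho_i,\rho_j\}/2$. By a volume argument, for every ball of radius $\varrho$ and every $z>0$,

$$\#\{i:X_i\text{ lies in the ball},\ \rho_i\ge z\}\lesssim(1+\varrho/z)^d.\tag{9}$$

**Step 2: A greedy binary pattern.** Process $F$ in nondecreasing order of $b_i$. Starting with $S=\emptyset$, add $i$ to $S$ if the links already selected satisfy $\sum_{j\in S}(b_i/\Delta_{ij})^\alpha\le1$. Let $m\ge1$ be the final size of $S$.

Fix $i\in S$. By Step 1, its transmitter and those of the later selected links are pairwise at least $2b_i$ apart. Since $\alpha>d$, this and the selection rule give

$$\sum_{j\in S\setminus\{i\}}(b_i/\Delta_{ij})^\alpha\lesssim1.$$

For every $j\in S\setminus\{i\}$, we also have $\Delta_{ij}\ge b_i\ge4l_i$, so $|X_j-X_i'|\ge3\Delta_{ij}/4$. The noise is $1\le b_i^{-\alpha}$. Hence, when $S$ transmits at full power, link $i$ has SINR $\gtrsim(b_i/l_i)^\alpha=\sqrt{\gamma_i}$ and rate $\gtrsim w_i$.

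Thus, $\sum_{i\in S}w_i\lesssim r^b$. It follows that

$$m\lesssim r^b,\qquad W\lesssim\frac Km\,r^b.\tag{10}$$

**Step 3: Charging rates to distance scales.** For $k\in\mathbb Z$, define

$$M_i(k)=\#\{j\in S:b_j\le2^k,\ \Delta_{ij}\le2^k\},\qquad\psi_i(k)=M_i(k)\,(\rho_i/2^k)^\alpha.$$

We claim that

$$w_i\lesssim\sum_{k\in\mathbb Z}\min\{1,\psi_i(k)\}.\tag{11}$$

Every $i\in F$ satisfies

$$\sum_{j\in S:\,b_j\le b_i}\Big(\frac{b_i}{\max\{b_i,\Delta_{ij}\}}\Big)^\alpha\ge1.$$

For $i\notin S$, this follows from its rejection. For $i\in S$, the term $j=i$ suffices. Rounding each denominator up to a power of two gives $\sum_k\psi_i(k)\ge2^{-\alpha}\sqrt{\gamma_i}$.

If $\psi_i(k)\ge\gamma_i^{1/4}$ for some $k$, then $\psi_i(k+t)\ge1$ for all integers $0\le t\le w_i/(4\alpha\ln2)$, because $M_i$ is nondecreasing. Otherwise, $\min\{1,\psi_i(k)\}\ge\gamma_i^{-1/4}\psi_i(k)$ for every $k$, and the sum in (11) is at least $2^{-\alpha}\gamma_i^{1/4}$. This proves (11) in both cases.

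We now sum (11) over $i$. For $k\ge0$, group the links by dyadic ranges of $\rho_i\le1$. By (9) and $\alpha>d$, the sum of $\rho_i^\alpha$ over any ball of radius $2^k$ is $\lesssim2^{kd}$. Therefore, $\sum_i\psi_i(k)\lesssim m2^{-k(\alpha-d)}$, and these scales contribute $\lesssim m$ in total.

For $k<0$, take a nested dyadic grid, whose shift will be chosen in Step 4. For a cube $Q$ of side $2^k$, let

$$m_Q=\#\{j\in S:X_j\in Q,\ b_j\le2^k\}.$$

Then $M_i(k)$ is at most the sum of $m_Q$ over the cubes of this size within distance $2^k$ of $X_i$.

Fix a cube with $m_Q\ge1$, and call a link *nearby* if its transmitter is within distance $2^k$ of $Q$. By (9), for each integer $t\ge0$, the number of nearby links with $\rho_i\ge2^{k-t}m_Q^{-1/\alpha}$ is $\lesssim2^{td}m_Q^{d/\alpha}$. Consequently,

$$\sum_{i\text{ nearby}}\min\{1,m_Q(\rho_i/2^k)^\alpha\}\lesssim m_Q^{d/\alpha}\sum_{t\ge0}2^{t(d-\alpha)}\lesssim m_Q^{d/\alpha}.$$

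Since $x\mapsto\min\{1,x\}$ is subadditive on $[0,\infty)$, we obtain

$$W\lesssim m+\sum_Qm_Q^{d/\alpha},\tag{12}$$

where the sum is over all grid cubes of side less than $1$.

**Step 4: Counting cubes.** A link transmitting alone has rate at least $\alpha\ln(1/l_i)$. Hence only $O(r^b)$ negative scales contain a cube with $m_Q>0$.

Shift the grid by a uniformly random vector in $[0,1]^d$. At scale $2^k$, a given point is within $\eta2^k$ of its cube's boundary with probability at most $2d\eta$. Since $m\lesssim r^b$, a union bound gives a shift and a number $\eta\in(0,1)$, with $1/\eta\lesssim(r^b)^2$, for which this happens to no transmitter of $S$ at any of these scales. Fix that shift.

For an integer $t\ge0$, let $\mathcal Q_t$ be the family of cubes with $2^t\le m_Q<2^{t+1}$. No member of $\mathcal Q_t$ can contain two disjoint members. The family therefore splits into nested chains whose largest cubes are pairwise disjoint. There are at most $m2^{-t}$ chains.

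From each chain, choose one link counted in its smallest cube, and activate only these links, at full power. Consider a chain of $\ell$ cubes whose largest side is $2^k$. Its chosen link has length at most $2^{k-\ell+1}$. All other active transmitters are at distance at least $\eta2^k$ from its transmitter.

If $2^{1-\ell}\le\eta/2$, the interference plus noise at its receiver is at most $m(\eta2^{k-1})^{-\alpha}$. Its SINR is then at least $(\eta2^{\ell-2})^\alpha/m$. Otherwise, $\ell\lesssim\ln r^b$. In either case, $\ell$ is at most a constant times the sum of this link's rate and $\ln r^b$. Summing over the chains gives

$$|\mathcal Q_t|\lesssim r^b+m2^{-t}\ln r^b.$$

Substituting into (12) yields

$$W\lesssim m+\sum_{0\le t\le\log_2m}2^{td/\alpha}\big(r^b+m2^{-t}\ln r^b\big)\lesssim m^{d/\alpha}r^b+m\ln r^b\lesssim m^{d/\alpha}r^b.$$

The last step uses $m^{1-d/\alpha}\ln r^b\lesssim r^b$, which follows from $m\lesssim r^b$. Together with (10), this gives

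$$\frac{W}{r^b}\lesssim\min\Big\{\frac Km,\ m^{d/\alpha}\Big\}\le K^{d/(\alpha+d)}.\qquad∎$$
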